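\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mod}{{\rm Mod}(\Sigma)}
\newcommand{\vol}{{\rm vol}}

\begin{document}

\title{A Weyl law for the small eigenvalues of random 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $k$-th Laplace eigenvalue of a random Heegaard splitting $M$ of genus $g\ge2$ is almost surely asymptotic to $\kappa k^2/\vol(M)^2$, uniformly for $k=o(\vol(M))$. The random walk needs only a finite first moment, and no weaker moment suffices. The infimum of the constant $\kappa$ over all walks grows like $g^2$.
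\end{abstract}

\maketitle

\section{Introduction}

Mostow rigidity makes the Laplace spectrum of a closed hyperbolic 3-manifold a topological invariant, and one would like to know how it behaves for a typical manifold. In this article we compute the asymptotics of the small eigenvalues of the {\em random Heegaard splittings} of Dunfield and Thurston \cite{DT06}.

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$. Fix two handlebodies $H^-,H^+$ with boundary $\Sigma$, and let $\D^-,\D^+$ be the sets of essential simple closed curves that bound disks in them. For $f$ in the mapping class group $\Mod$, let $M_f$ be the closed 3-manifold with Heegaard surface $\Sigma$ and disk sets $\D^-$ and $f\D^+$. A probability measure $\mu$ on $\Mod$ defines a random walk $\omega_n=s_1\cdots s_n$ with independent $\mu$-distributed steps. We write $M_n:=M_{\omega_n}$.

Let $0=\lambda_0(M)<\lambda_1(M)\le\cdots$ be the eigenvalues of a closed hyperbolic 3-manifold $M$, with multiplicity. Schoen \cite{S82} bounded $\lambda_1(M)$ from below by a universal multiple of $\vol(M)^{-2}$. An upper bound of the same order holds when the Heegaard genus is bounded above and the injectivity radius is bounded below (White \cite{W13}). It also holds for random mapping tori, but not for all mapping tori of a fixed genus (Baik, Gekhtman and Hamenst\"adt \cite{BGH20}).

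Suppose that $\mu$ is symmetric and that its support is a finite generating set. Then $M_n$ is hyperbolic with probability tending to one (Maher \cite{Ma10}), and Hamenst\"adt and Viaggi \cite{HV22} proved that
\begin{equation}\label{hv}
\lambda_1(M_n)\le \frac{c}{\vol(M_n)^2}\quad\text{and}\quad\lambda_{\vol(M_n)/c}(M_n)\le c
\end{equation}
with probability tending to one. They expected that $c$ has to depend on $g$. Feller, Sisto and Viaggi \cite{FSV} later built bilipschitz models for $M_n$, which give another approach to the order of magnitude of $\lambda_1$. For the volume there is an exact law of large numbers, due to Viaggi \cite{V21}.

We replace \eqref{hv} by an exact almost sure asymptotic formula, for a larger class of measures. Put $|f|:=d_{\mathcal P}(P,fP)$, where $P$ is a fixed vertex of the pants graph $\mathcal P$. We say that $\mu$ has {\em finite first moment} if $\sum_f\mu(f)|f|<\infty$. By \cite{Br03} this is a first moment for the Weil--Petersson metric, and it follows from a first moment for the word metric or the Teichm\"uller metric. We also ask that $\mu$ be {\em admissible} in the sense of Section \ref{prelim}. This is the case whenever the semigroup generated by its support is $\Mod$, a subgroup of finite index, or a term of the Johnson filtration such as the Torelli group.

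\begin{theo}\label{main}
Let $\mu$ be admissible with finite first moment. There are numbers $v(\mu),\kappa(\mu)>0$ such that, almost surely, $M_n$ is hyperbolic for large $n$, we have $\vol(M_n)/n\to v(\mu)$, and the following holds. For every $\ep>0$ there is $\eta=\eta(\mu,\ep)>0$ such that for all large $n$
\[
(1-\ep)\frac{\kappa(\mu)\,k^2}{\vol(M_n)^2}\le\lambda_k(M_n)\le(1+\ep)\frac{\kappa(\mu)\,k^2}{\vol(M_n)^2}
\qquad\text{for all }1\le k\le\eta\,\vol(M_n).
\]
\end{theo}

In particular, $n^2\lambda_1(M_n)$ converges almost surely to a positive constant, and $\lambda_k(M_n)/\lambda_1(M_n)\to k^2$. The statement on the volume is Viaggi's theorem when $\mu$ is symmetric with finite generating support.

The remaining {\em small} eigenvalues, that is, those below the bottom $1$ of the spectrum of $\mathbb H^3$, obey a law of large numbers as well. Let $N(M,\lambda)$ be the number of eigenvalues of $M$ in $[0,\lambda]$.

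\begin{theo}\label{density}
For $\mu$ as in Theorem \ref{main} there is a non-decreasing function $\mathcal N:(0,1)\to(0,\infty)$ such that, almost surely, $N(M_n,\lambda)/\vol(M_n)\to\mathcal N(\lambda)$ at every continuity point of $\mathcal N$. As $\lambda\to0$ we have $\mathcal N(\lambda)\sim\sqrt{\lambda/\kappa(\mu)}$.
\end{theo}

Next we describe the values of the constant.

\begin{theo}\label{constant}
Let $\kappa_g$ be the infimum of $\kappa(\mu)$ over all measures as in Theorem \ref{main} in genus $g$. Then
\[
4\pi^4(g-1)^2\le\kappa_g\le\kappa_2\,(g-1)^2 .
\]
The numbers $\kappa(\mu)$, for $\mu$ symmetric with finite generating support, are dense in $[\kappa_g,\infty)$.
\end{theo}

Thus the constant in \eqref{hv} must grow with the genus, as expected in \cite{HV22}. In each genus it must also depend on $\mu$. Finally, under any weaker moment condition even the upper bound \eqref{hv} can fail.

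\begin{theo}\label{moment}
Let $\Psi:[0,\infty)\to[0,\infty)$ be non-decreasing with $\Psi(t)/t\to0$. There are a symmetric probability measure $\mu$ with generating support and $\sum_f\mu(f)\Psi(|f|)<\infty$, a sequence $n_j\to\infty$ and a number $c>0$ such that for all $j$
\[
\PP\big[M_{n_j}\text{ is hyperbolic and }\lambda_1(M_{n_j})\,\vol(M_{n_j})^2\ge j\big]\ge c.
\]
\end{theo}

\subsection*{Strategy of the proof}
A uniform wire of mass $V$ and resistance $R$ has eigenvalues $\pi^2k^2/(RV)$. We show that $M_n$ behaves like such a wire, so that $\kappa/\pi^2$ is the asymptotic ratio of volume to resistance.

With positive frequency the walk follows the axis of a fixed pseudo-Anosov mapping class. At such times we cut $M_n$ into pieces, each of which depends only on the steps between two cuts. Gluing along thick regions goes back to \cite{NS09,BMNS16,HV22}, and its combination with the ergodic theorem is the idea of \cite{V21}. The stability theorem of Hamenst\"adt and J\"ackel \cite{HJ22}, which extends work of Tian, shows that the glued metric is $(1+\ep)$-bilipschitz to the hyperbolic one. To treat the handlebody ends without estimates on return times, we use the work of Maher and Schleimer \cite{MS21}.

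The main analytic point is that resistance is almost additive under this gluing, and that pieces of small total volume can be ignored whatever their geometry. The rest is one-dimensional homogenization (compare \cite{BoD03} for random conductances), carried out by a perturbation argument in the style of Birman and Solomyak \cite{BS80}.

\subsection*{Organization of the article}
Section \ref{prelim} collects facts on disk sets and random walks. In Section \ref{gluing} we construct the model metrics, and in Section \ref{spectrum} we compute their small eigenvalues. Theorems \ref{main} and \ref{density} are proved in Section \ref{random}, and Theorems \ref{constant} and \ref{moment} in Section \ref{sharp}.

\section{Disk sets and random walks}\label{prelim}

In this section we show that a random walk carries entire disk sets to infinity in the curve graph. We also record an upper bound for $\vol(M_f)$.

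\subsection{Curve graph}
The curve graph $\C$ of $\Sigma$ is Gromov hyperbolic \cite{MM99}, and its boundary is the space of minimal filling laminations \cite{K99}. Fix a vertex $\alpha$, and let $(x|y)$ be the Gromov product based at $\alpha$. Neighborhoods of boundary points are always taken in $\C\cup\partial\C$. The systole map $\Upsilon:\T\to\C$ sends a point of Teichm\"uller space to one of its shortest curves.

A pseudo-Anosov mapping class $\phi$ has an attracting and a repelling fixed point $\phi^+,\phi^-\in\partial\C$. High powers of $\phi$ send the complement of any neighborhood of $\phi^-$ into any given neighborhood of $\phi^+$. The stabilizer $E(\phi)$ of the pair $\{\phi^-,\phi^+\}$ is virtually cyclic, and every $c\notin E(\phi)$ maps this pair to a disjoint one.

\subsection{Disk sets}
By a {\em disk set} we mean a translate of $\D^-$ or $\D^+$. Disk sets are uniformly quasi-convex in $\C$ \cite{MM04}. Let $\HH$ be obtained from $\C$ by coning off all of them. It is quasi-isometric to the compression body graph. Maher and Schleimer \cite{MS21} show that $\HH$ is Gromov hyperbolic, and that $\Mod$ and all terms of the Johnson filtration contain elements acting loxodromically on $\HH$. Such elements are pseudo-Anosov. Since $\partial\HH$ embeds in $\partial\C$ (see Section 2 of \cite{MS21}), a loxodromic element $\phi$ is independent of its conjugates by elements outside $E(\phi)$.

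\begin{dfn}[Admissible]
A probability measure on $\Mod$ is {\em admissible} if the semigroup generated by its support is a group containing two independent loxodromic isometries of $\HH$.
\end{dfn}

A sequence of subsets of $\C$ {\em converges} to $\nu\in\partial\C$ if it eventually lies in each neighborhood of $\nu$.

\begin{lem}\label{disks}
If $f_n\alpha\to\nu\in\partial\C$ and $d_\HH(\alpha,f_n\alpha)\to\infty$, then $f_n\D\to\nu$ for every disk set $\D$. Every neighborhood of a fixed point of a pseudo-Anosov mapping class contains a translate of $\D$.
\end{lem}

\begin{proof}
Pick $\beta\in\D$, so that $f_n\beta\to\nu$. The set $f_n\D$ has bounded diameter in $\HH$, and hence $d_\C(\alpha,f_n\D)\to\infty$. By quasi-convexity, $(f_n\beta|\zeta)\to\infty$ uniformly in $\zeta\in f_n\D$. This is the first claim.

If $\psi$ is loxodromic on $\HH$, it follows that $\psi^{\pm n}\D\to\psi^\pm$. So for any pseudo-Anosov $\phi$, some translate of $\D$ misses a neighborhood of $\phi^-$. Powers of $\phi$ move this translate into any neighborhood of $\phi^+$.
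\end{proof}

\subsection{Random walks}
We use two-sided sequences of steps $(s_i)_{i\in\mathbb Z}$, and we put $\omega_{-n}:=s_0^{-1}s_{-1}^{-1}\cdots s_{-n+1}^{-1}$.

\begin{lem}\label{walk}
Let $\mu$ be admissible. Almost surely there are $\nu^\pm\in\partial\C$ such that $\omega_{\pm n}\alpha\to\nu^\pm$ and $\omega_{\pm n}\D\to\nu^\pm$ for every disk set $\D$. The points $\nu^-,\nu^+$ are independent and their laws have no atoms. If $\phi$ is a pseudo-Anosov element of the group generated by the support and $U^\pm$ are neighborhoods of $\phi^\pm$, then $\PP[\nu^-\in U^-,\ \nu^+\in U^+]>0$.
\end{lem}

\begin{proof}
By Theorem 1.1 of \cite{MT18}, a non-elementary random walk on a countable group of isometries of a separable hyperbolic space converges almost surely to the boundary, with non-atomic hitting measure. Apply this on $\C$ and on $\HH$, to the forward and the backward walk, and use Lemma \ref{disks}. The two walks are independent.

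For the last claim, $\nu^+\in\phi^{-p}U^+$ has positive probability for large $p$, because $\phi^-$ is not an atom. Also $\omega_n=\phi^p$ has positive probability for some $n$. Hence $\PP[\nu^+\in U^+]>0$, and the same argument applies to $\nu^-$.
\end{proof}

\subsection{Volume}
We recall a construction of Agol (Section 2 of \cite{A03}). Given a path in $\mathcal P$, drill out its curves at successive levels of $\Sigma\times[0,1]$. The complement splits along thrice-punctured spheres into one {\em block} for each edge of the path. A block is hyperbolic with totally geodesic boundary, and it consists of one or two regular ideal octahedra.

\begin{lem}\label{volume}
There is $C>0$ such that $\vol(M_f)\le C(|f|+1)$ whenever $M_f$ is hyperbolic.
\end{lem}

\begin{proof}
Fix pants decompositions $P^\pm$ far from $\D^\pm$ in $\C$. The pairs $(H^\pm,P^\pm)$ are pared acylindrical. By Thurston's hyperbolization theorem, $H^\pm-P^\pm$ has a hyperbolic metric of finite volume whose boundary consists of totally geodesic thrice-punctured spheres. Insert between these two manifolds the blocks of a shortest path from $P^-$ to $fP^+$. The result is a complete hyperbolic metric, of volume at most $C(|f|+1)$, on the complement of a link in $M_f$. Dehn filling decreases volume (Chapter 6 of \cite{Th79}).
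\end{proof}

\section{Gluing}\label{gluing}

The goal of this section is to assemble almost hyperbolic metrics from pieces which can be chosen independently of each other.

\begin{quote}
{\bf Standing assumptions}. We fix a finite set $\Phi$ of pseudo-Anosov mapping classes. The letters $\phi,\psi$ denote elements of $\Phi$.
\end{quote}

Let $T_\phi$ be the hyperbolic mapping torus of $\phi$. Identify its fiber cover $\hat T_\phi$ with $\Sigma\times\mathbb R$ so that $(x,t)\mapsto(\phi x,t+1)$ generates the deck group. The ending laminations of the lower and upper ends are then $\phi^-$ and $\phi^+$. We write $B_\phi[s,t]:=\Sigma\times[s,t]\subset\hat T_\phi$.

Let $L\ge3$ and $\xi>0$. A {\em bottom collar of type $\phi$} in a Riemannian 3-manifold is an orientation preserving embedding of $B_\phi[0,L+1]$ that maps $\Sigma\times\{0\}$ onto a boundary component. We require that the pulled back metric be $\xi$-close in $C^4$ to the metric of $\hat T_\phi$, and equal to it on $B_\phi[0,L]$. A {\em top collar} is defined likewise with $B_\phi[-L-1,0]$. A collar marks its boundary component by $\Sigma$.

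\begin{dfn}[Pieces and Caps]
The following compact Riemannian manifolds are required to have curvature $-1$ outside their collars.
\begin{itemize}
\item A {\em piece of type $(\phi,u,\psi)$} is a copy of $\Sigma\times[0,1]$ with a bottom collar of type $\phi$ and a disjoint top collar of type $\psi$. The top marking is homotopic to the bottom marking precomposed with $u\in\Mod$.
\item An {\em initial cap of type $(a,\phi)$} is a handlebody with a top collar of type $\phi$ and disk set $a^{-1}\D^-$.
\item A {\em terminal cap of type $(\phi,b)$} is a handlebody with a bottom collar of type $\phi$ and disk set $b\D^+$.
\end{itemize}
\end{dfn}

For an integer $q\ge2L+3$, the manifold $B_\phi[0,q]$ is a piece of type $(\phi,\phi^q,\phi)$. We call it {\em standard}.

A top and a bottom collar of the same type fit together smoothly. Stacking pieces of types $(\phi_{i-1},u_i,\phi_i)$ for $1\le i\le m$ gives a {\em segment} of type $(\phi_0,u,\phi_m)$, where $u=u_1\cdots u_m$. Attaching caps of types $(a,\phi_0)$ and $(\phi_m,b)$ gives a {\em chain}, which is diffeomorphic to $M_{aub}$; here we allow $m=0$. If $\phi_0=\phi_m$, we can instead glue the two ends of a segment to each other. This gives a {\em cycle}, which is diffeomorphic to the mapping torus of $u$.

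\begin{pro}\label{model}
For all $\ep\in(0,1)$ and $L\ge3$ there are $\xi>0$ and neighborhoods $U^\pm_\phi$ of $\phi^\pm$ with the following properties.
\begin{enumerate}
\item If $u\alpha\in U^+_\phi$ and $u^{-1}\alpha\in U^-_\psi$, there is a piece of type $(\phi,u,\psi)$.
\item If $a^{-1}\D^-\subset U^-_\phi$, there is an initial cap of type $(a,\phi)$. If $b\D^+\subset U_\phi^+$, there is a terminal cap of type $(\phi,b)$.
\item Every chain and every cycle is $(1+\ep)$-bilipschitz diffeomorphic to a hyperbolic manifold.
\end{enumerate}
\end{pro}

\subsection{Necks in quasi-fuchsian manifolds}
Let $Q(Y^-,Y^+)$ be the quasi-fuchsian manifold with conformal boundary $Y^-,Y^+\in\T$. Let $\partial^\pm$ be the boundary component of its convex core that faces $Y^\pm$. A {\em $\xi$-neck of type $\phi$} is an orientation preserving embedding of $B_\phi[-L-2,L+2]$, in the homotopy class of the identity, whose pulled back metric is $\xi$-close in $C^4$ to that of $\hat T_\phi$.

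\begin{lem}\label{neck}
For every $\xi>0$ there are neighborhoods $O^\pm_\phi$ of $\phi^\pm$ such that, if $\Upsilon(Y^-)\in O^-_\phi$ and $\Upsilon(Y^+)\in O^+_\phi$, the convex core of $Q(Y^-,Y^+)$ contains a $\xi$-neck of type $\phi$. For either sign, the distance from $\partial^\pm$ to any point of the neck is bounded in terms of $\Phi$, $L$ and the length of $\alpha$ on $Y^\pm$.
\end{lem}

\begin{proof}
It suffices to prove the conclusion for infinitely many terms of any sequence $Q_n=Q(Y_n^-,Y_n^+)$ with $\Upsilon(Y_n^\pm)\to\phi^\pm$. We follow Section 5 of \cite{HV22}.

Since $\phi^\pm$ is uniquely ergodic, the curves $\Upsilon(Y_n^\pm)$ converge to it projectively \cite{K99}. They have bounded length on $Y_n^\pm$, and $Y_n^\pm$ leaves every compact set. So every limit of $Y_n^\pm$ in the Thurston boundary has zero intersection with $\phi^\pm$, and therefore equals $\phi^\pm$. By the Double Limit Theorem \cite{Th86}, a subsequence of $Q_n$ converges algebraically. The limit has ending laminations $\phi^\pm$ by Theorem 1.1 of \cite{BBCM13}, so it is $\hat T_\phi$ by the Ending Lamination Theorem \cite{M10,BCM12}. As the limit is doubly degenerate without cusps, the convergence is also geometric (Theorem 9.2 of \cite{Th79}, see also \cite{C96}). This provides the necks.

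Each compact subset of $\mathbb H^3$ lies in the interior of the convex hull of finitely many loxodromic fixed points of the limit group. These points move continuously under algebraic convergence. Hence the necks eventually lie in the convex cores.

The length $\ell^*$ of the closed geodesic $\alpha^*\subset Q_n$ converges to its positive length in $\hat T_\phi$. A loop of length $\ell$ homotopic to $\alpha^*$ comes within distance ${\rm arccosh}(\ell/\ell^*)$ of it. The neck has bounded diameter and contains such a loop of bounded length. By Sullivan's theorem (Chapter II.2 of \cite{CEG06}), $\partial^\pm$ contains such a loop whose length is at most a universal multiple of the length of $\alpha$ on $Y_n^\pm$. The distance bound follows.
\end{proof}

\subsection{Collars of handlebodies and stability}
We need two results from the literature. The first is Proposition 4.1 of \cite{HV22}, whose proof produces a map in the stated homotopy class. Here $\T_{\delta_0}$ is the $\delta_0$-thick part of $\T$.

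\begin{thm}[Hamenst\"adt--Viaggi]\label{collar}
For all $D,\delta_0,\xi>0$ there is $h>0$ with the following property. Let $H$ be a handlebody with boundary $\Sigma$ and disk set $\D$. Let $[Y^-,Y^+]\subset\T_{\delta_0}$ be a Teichm\"uller segment of length at least $h$ such that
\begin{equation}\label{aligned}
d_\C(\D,\Upsilon Y^-)+d_\C(\Upsilon Y^-,\Upsilon Y^+)\le d_\C(\D,\Upsilon Y^+)+1/\delta_0 .
\end{equation}
Give $H$ the convex cocompact structure with conformal boundary $Y^+$. Then a collar of $\partial^+$ of width at least $D$ in the convex core of $Q(Y^-,Y^+)$ is $\xi$-almost isometric in $C^2$ to a boundary collar of the convex core of $H$. The map preserves orientation and is in the homotopy class of the identity.
\end{thm}

The second is a special case of Theorem 2 of \cite{HJ22}, in the numbering of the arXiv version. We write ${\rm Rm}$ for the curvature tensor, and $d(x)$ for the distance from $x$ to the thick part.

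\begin{thm}[Hamenst\"adt--J\"ackel]\label{stability}
There are $\zeta_0,C>0$ with the following property. Let $(X,\bar g)$ be a closed oriented Riemannian 3-manifold and let $\zeta\le\zeta_0$. Suppose that
\begin{enumerate}
\item[(i)] $|{\rm sec}+1|\le\zeta$ and $|\nabla{\rm Ric}|\le1$ everywhere;
\item[(ii)] $|{\rm sec}+1|,\ |\nabla{\rm Rm}|,\ |\nabla^2{\rm Rm}|\le\zeta e^{-3d(x)}$ at every $x$ in the thin part;
\item[(iii)] $e^{5d(x)/4}\int_Xe^{-7d(x,y)/4}\,|{\rm Ric}+2\bar g|^2(y)\,dy\le\zeta^2$ for every $x\in X$.
\end{enumerate}
Then $X$ has a hyperbolic metric at $C^0$-distance at most $C\sqrt\zeta$ from $\bar g$.
\end{thm}

\subsection{The proof of Proposition \ref{model}}

{\bf Property (3)}. Here $C$ denotes constants depending only on $\Phi$ and $L$. A chain or cycle $X$ is hyperbolic outside disjoint {\em junctions}, each made of two collars. On the junctions the quantities $|{\rm sec}+1|$, $|\nabla{\rm Rm}|$ and $|\nabla^2{\rm Rm}|$ are at most $C\xi$. For small $\xi$ the curvature of $X$ is negative.

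A junction carries all of $\pi_1(X)$ in a chain, and the fiber group in a cycle. So it is not contained in a Margulis tube. As its diameter is at most $C$, we have $d(y)\le C$ on junctions. This gives (i) and (ii) with $\zeta=C\xi$. It also gives $d(x)\le d(x,y)+C$ for all $x\in X$ and all $y$ in a junction.

A path meets the junctions in their linear or cyclic order, and each crossing has a definite length. Thus a ball of radius $r$ meets at most $C(r+1)$ junctions. The left side of (iii) is then at most $C\xi^2\sum_{r\ge0}(r+1)e^{-r/2}$, regardless of the number of pieces. Theorem \ref{stability} yields (3) for small $\xi$, which we now fix.

{\bf Property (1)}. Apply Lemma \ref{neck} with a constant $\xi'$ much smaller than $\xi$. Choose $o_\phi$ on the Teichm\"uller axis of $\phi$. Choose $j$ such that $\Upsilon(\phi^{\pm i}o_\phi)\in O^\pm_\phi$ for all $i\ge j$ and all $\phi\in\Phi$. Consider
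\[
Q:=Q(\phi^{-j}o_\phi,\,u\psi^jo_\psi),\qquad u^{-1}Q=Q(u^{-1}\phi^{-j}o_\phi,\,\psi^jo_\psi).
\]
The curves $\Upsilon(u\psi^jo_\psi)$ and $\Upsilon(u^{-1}\phi^{-j}o_\phi)$ are at distance from $u\alpha$ and $u^{-1}\alpha$ bounded independently of $u$. If $U^+_\phi$ and $U^-_\psi$ are small enough, they lie in $O^+_\phi$ and $O^-_\psi$. So $Q$ contains a neck of type $\phi$, and a neck of type $\psi$ with marking changed by $u$. The first lies within distance $D$ of $\partial^-$ and the second within distance $D$ of $\partial^+$, where $D$ does not depend on $u$.

By Corollary 7.18 of \cite{BB11}, the distance from $\partial^-$ to $\partial^+$ is bounded below by an increasing linear function of the curve graph distance between the systoles of the two conformal boundaries. After shrinking the neighborhoods, it therefore exceeds $2D$. The $D$-neighborhood of the part of $Q$ below $\partial^-$ is connected, contains the first neck, and misses the second. Hence the necks are disjoint and the first lies below the second.

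Their central surfaces are embedded and $\pi_1$-injective, so they cobound a copy of $\Sigma\times[0,1]$. On $B_\phi[0,L]$ and $B_\psi[-L,0]$, replace its metric by that of $\hat T_\phi$ and $\hat T_\psi$. Interpolate with fixed cutoff functions on $B_\phi[L,L+1]$ and $B_\psi[-L-1,-L]$. For small $\xi'$ this is the required piece.

{\bf Property (2)}. Put $Y^+=\phi^jo_\phi$ and $Y^-=\phi^{-i}o_\phi$ with $i\ge j$. The convex core of $Q(Y^-,Y^+)$ contains a $\xi'$-neck within distance $D$ of $\partial^+$, with $D$ independent of $i$.

The points $\Upsilon(\phi^lo_\phi)$, $l\in\mathbb Z$, form a quasi-geodesic. So a geodesic to $\Upsilon Y^+$ from a curve close enough to $\phi^-$ passes at a distance from $\Upsilon Y^-$ that is bounded in terms of $\phi$. Hence there is $\delta_0=\delta_0(\phi)$ such that the axis lies in $\T_{\delta_0}$ and, for each $i$, inequality \eqref{aligned} holds for all disk sets in a small enough neighborhood of $\phi^-$.

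Take $i$ large enough for Theorem \ref{collar} with constants $2D,\delta_0,\xi'$, and then shrink $U^-_\phi$ accordingly. The theorem transports the neck into a hyperbolic handlebody with disk set $a^{-1}\D^-$, parallel to the boundary. The pulled back metric is hyperbolic and $C^2$-close to that of $\hat T_\phi$, so their holonomies are close. By the Ehresmann--Thurston theorem (Theorem I.1.7.1 of \cite{CEG06}), a small perturbation of the embedding makes the metrics close in $C^4$ on $B_\phi[-L-1,L+1]$. Cut along the central surface, keep the handlebody, and interpolate as before. Terminal caps are the mirror images of the initial caps for $\phi^{-1}$. \qed

\subsection{Closing up}
By Lemma \ref{disks} and property (2), we can fix one initial and one terminal cap for each $\phi\in\Phi$. Attaching these to a segment or cap $W$ gives a chain $\overline W$, which is $2$-bilipschitz to a hyperbolic manifold. Let $u$ be the mapping class that appears in the type of $W$, besides the elements of $\Phi$. By Lemma \ref{volume},
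\begin{equation}\label{piecevolume}
\vol(\overline W)\le A\,\vol(W)\quad\text{and}\quad\vol(W)\le A(|u|+1).
\end{equation}
Here and below, $A$ denotes constants that depend only on $\Phi,\ep,L$ and the choices just made.

\section{The spectrum of a chain}\label{spectrum}

In this section we compute the small eigenvalues of a chain in which volume and resistance are mostly proportional.

We write $\|F\|$ for the $L^2$-norm of a function, $\E(F):=\int|\nabla F|^2$ for its energy, and $F_S$ for its mean over a surface $S$. We use the min-max principle in the following form: for $k\ge1$, the number $\lambda_k^{-1/2}$ is the least $t$ such that $\|F\|\le t\,\E(F)^{1/2}$ on some subspace of $H^1$ of codimension at most $k$.

The {\em resistance} $R(W)$ of a piece is the reciprocal of the energy of the harmonic function with boundary values $0$ and $1$. For a segment, $R(W)$ denotes the sum of the resistances of its pieces. Thus every segment carries a piecewise harmonic function with boundary values $0,1$ and energy $1/R(W)$. We call it the {\em potential} of $W$. For a cap we put $R(W):=0$.

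\begin{dfn}[Balanced]
A chain $X$ is {\em $(\rho,\delta,K)$-balanced} if it can be divided into its caps $W_0,W_{m+1}$ and consecutive segments $W_1,\dots,W_m$ whose volumes $V_i$ and resistances $R_i$ satisfy
\[
\sum_{i=0}^{m+1}|V_i-\rho R_i|+\sum_{i:\,V_i>K}V_i\le\delta\,\vol(X).
\]
\end{dfn}

\begin{quote}
{\bf Standing assumptions}. Given $\Phi$ and a small $\ep>0$, we choose $L$ as in Lemma \ref{flux} below, and then $\xi$ and $U^\pm_\phi$ as in Proposition \ref{model}. The constants implicit in $O(\ep)$ are universal.
\end{quote}

\begin{pro}\label{weyl}
For every $\rho>0$ there is $\delta>0$ such that for every $K>0$ there is $\eta>0$ with the following property. If $X$ is a $(\rho,\delta,K)$-balanced chain, then
\[
\lambda_k(X)=(1+O(\ep))\frac{\pi^2\rho\,k^2}{\vol(X)^2}\qquad\text{for }1\le k\le\eta\,\vol(X).
\]
\end{pro}

\subsection{Resistance}
The first lemma shows that little is lost by prescribing only the means of a function on the boundary.

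\begin{lem}\label{flux}
There is $C_0=C_0(\Phi)$ such that for every piece $W$ with boundary components $S^\pm$ and every $F\in H^1(W)$
\begin{equation}\label{flux1}
|F_{S^+}-F_{S^-}|\le\big(R(W)^{1/2}+C_0\big)\E(F)^{1/2}\quad\text{and}\quad R(W)\ge L/C_0 .
\end{equation}
If $L$ is large in terms of $\Phi$ and $\ep$, then for every segment $W$
\begin{equation}\label{flux2}
|F_{S^+}-F_{S^-}|^2\le(1+\ep)R(W)\,\E(F).
\end{equation}
\end{lem}

\begin{proof}
Let $h$ be $R(W)$ times the potential of the piece. Then $\E(h)=R(W)$, and $|\nabla h|$ has integral one over each of $S^\pm$.

On the fixed manifold $B_\phi[0,1]$ the function $h$ is harmonic and non-negative, and it vanishes on $S^-$. By Harnack's inequality, its values on $\Sigma\times\{1/2\}$ are comparable to each other. Compare $h$ with multiples of the harmonic function on $B_\phi[0,1/2]$ with boundary values $0,1$, whose normal derivative does not vanish by Hopf's lemma. This shows that the values of $|\nabla h|$ on $S^-$ are comparable to each other. Hence $|\nabla h|\le C(\Phi)$ on $S^-$, and likewise on $S^+$.

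The trace and Poincar\'e inequalities in the collars now give
\[
\Big|\int_{S^\pm}F|\nabla h|-F_{S^\pm}\Big|=\Big|\int_{S^\pm}(F-F_{S^\pm})|\nabla h|\Big|\le C(\Phi)\,\E(F)^{1/2}.
\]
By Green's formula,
\[
\Big|\int_{S^+}F|\nabla h|-\int_{S^-}F|\nabla h|\Big|=\Big|\int_W\langle\nabla F,\nabla h\rangle\Big|\le R(W)^{1/2}\E(F)^{1/2}.
\]
This proves the first inequality. For the second, use the test function which equals $t/L$ on $B_\phi[0,L]$ and $1$ elsewhere. Together they give \eqref{flux2} for pieces. The case of segments follows by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Poincar\'e inequalities}
The next lemma is a variation on the thick-thin arguments of \cite{S82,H19}. We write $F_x$ for the mean of $F$ over the ball $B(x,r)$.

\begin{lem}\label{closed}
Let $M$ be a closed oriented hyperbolic 3-manifold and let $x,y$ be points in its thick part. For every small $r>0$ there is $C=C(r)$ such that:
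\begin{enumerate}
\item $|F_x-F_y|^2\le C\,\vol(M)\,\E(F)$ for all $F\in H^1(M)$.
\item For every $\tau\ge C$ we have $\|F-F_x\|\le\tau\,\E(F)^{1/2}$ on a subspace of codimension at most $C\,\vol(M)/\tau$.
\end{enumerate}
Moreover, for every $\lambda<1$ there is $C(\lambda)$ with $N(M,\lambda)\le C(\lambda)\vol(M)$.
\end{lem}

\begin{proof}
For $s>1$ let $M^s$ be the $s$-neighborhood of the thick part. It is connected, and on it the injectivity radius is bounded below in terms of $s$. In a Margulis tube, the distance to the core has Laplacian $\coth+\tanh\ge2$. Integration by parts gives $\|G\|^2\le\E(G)$ for all $G$ supported in the tubes. Apply this to $G=F\cdot\min\{d(\cdot)/s,1\}$, where $d$ is the distance to the thick part. We obtain
\begin{equation}\label{tubes}
(1-1/s)\|F\|\le\E(F)^{1/2}+\|F\|_{L^2(M^s)}.
\end{equation}

Let $r$ be small in terms of $s$. Let $\Gamma$ be a maximal $r$-separated subset of $M^s$, with $x$ and $y$ added, and join two points of $\Gamma$ if their distance is at most $2r$. This is a connected graph with $|\Gamma|\le C(r)\vol(M)$. The Poincar\'e inequality for balls gives, with $C_1$ universal,
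\[
\sum_{z\in\Gamma}\int_{B(z,r)}(F-F_z)^2\le C_1^2r^2\E(F),\qquad\sum_{z\sim z'}(F_z-F_{z'})^2\le C(r)\E(F).
\]
If all $F_z$ vanish, then $(1-1/s)\|F\|\le(1+C_1r)\E(F)^{1/2}$. Taking $s$ large and $r$ small proves the last claim.

Now let $s=2$. Summing along a path in $\Gamma$ proves (1). For (2), walk around a spanning tree of $\Gamma$, starting at $x$ and using each edge twice. Given an integer $l\ge1$, require $F_z=F_x$ at the vertices reached after $l,2l,\dots$ steps. These are at most $2|\Gamma|/l$ linear conditions. They imply
\[
\sum_{z\in\Gamma}(F_z-F_x)^2\le2l^2\sum_{z\sim z'}(F_z-F_{z'})^2 .
\]
Then \eqref{tubes}, applied to $F-F_x$, gives $\|F-F_x\|\le C(r)\,l\,\E(F)^{1/2}$. Choose $l=\lfloor\tau/C(r)\rfloor$.
\end{proof}

\begin{lem}\label{poincare}
Let $W$ be a segment or a cap, and let $S$ be a component of $\partial W$. Then $R(W)\le A\,\vol(W)$. For every $\tau\ge A$ we have $\|F-F_S\|\le\tau\,\E(F)^{1/2}$ on a subspace of $H^1(W)$ of codimension at most $A\,\vol(W)/\tau$.
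\end{lem}

\begin{proof}
Extend $F$ linearly to $\overline W$ as follows. At each boundary component $S'$, reflect $F-F_{S'}$ into the part $|t|\le1$ of the collar of the attached cap, cut it off, and add $F_{S'}$. The extension has energy at most $A\,\E(F)$, and it equals $F_{S'}$ on the rest of that cap.

The surface $|t|=2$ in the cap carries $\pi_1(\overline W)$, so it meets the thick part of the hyperbolic metric. The extension is constant on a ball of radius $r=r(\Phi)$ about such a point. Now apply Lemma \ref{closed} and \eqref{piecevolume}. Part (2) gives the second claim. Part (1), applied to the potential, gives the first.
\end{proof}

\subsection{The proof of Proposition \ref{weyl}}
Put $V:=\vol(X)$ and $S_i:=W_i\cap W_{i+1}$. For $0\le i\le m$ let $x_i:=\rho(R_1+\cdots+R_i)$, and let $x_{m+1}:=x_m=:\ell$. Then $|\ell-V|\le\delta V$. On $I:=[0,\ell]$ we use Lebesgue measure and the energy $\E_I(G):=\rho\int_I(G')^2$, with eigenvalues
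\[
\Lambda_k=\pi^2\rho\,k^2/\ell^2 .
\]
Call $F\in H^1(X)$ and $G\in H^1(I)$ {\em matched} if $F_{S_i}=G(x_i)$ for $0\le i\le m$.

Let $\theta>0$ be small, to be chosen at the end in terms of $\ep$ and $\rho$. Let $A$ be as in Lemma \ref{poincare}. Choose $\delta$ with $4\delta\le\theta^4$ and $(1+\rho)A\delta\le\theta^2$. For $1\le k\le\eta V$ put
\[
\tau:=\theta V/k\ge\theta/\eta .
\]
Choose $\eta$ so small that $\theta/\eta>(1+\rho)A(K+1)$.

{\bf Claim}: On a subspace of codimension at most $5\theta k$ in the space of matched pairs,
\begin{equation}\label{claim}
\big|\,\|F\|-\|G\|\,\big|\le\theta\|G\|+\tau\big(\E(F)^{1/2}+2\rho^{-1/2}\E_I(G)^{1/2}\big).
\end{equation}

Let $\bar F$ and $\bar G$ be the step functions equal to $G(x_i)$ on $W_i$ and on $(x_{i-1},x_i]$, respectively. We compare $F$ with $\bar F$, then $G$ with $\bar G$, and then $\bar F$ with $\bar G$.

First, Lemma \ref{poincare} gives $\|F-\bar F\|\le\tau\,\E(F)^{1/2}$ after imposing at most $\lfloor AV_i/\tau\rfloor$ conditions on each $W_i$. There are none if $V_i\le K$. So their total number is at most $A\delta V/\tau=A\delta k/\theta$.

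Second, require $G=G(x_i)$ at those of the points $x_i-\tau,x_i-2\tau,\dots$ that lie in $[x_{i-1},x_i]$. Then $\|G-\bar G\|^2\le\tau^2\int(G')^2$. For each $i$ we imposed $\lfloor\rho R_i/\tau\rfloor\le\lfloor\rho AV_i/\tau\rfloor$ conditions, so their total number is at most $\rho A\delta k/\theta$.

Third, let $\mathfrak m$ be the sum of the point masses of weight $|V_i-\rho R_i|$ at $x_i$. Then $\mathfrak m(I)\le\delta V$ and
\[
\big(\|\bar F\|-\|\bar G\|\big)^2\le\big|\,\|\bar F\|^2-\|\bar G\|^2\big|\le\int G^2d\mathfrak m .
\]
If $k<1/\theta$, then $V<\tau/\theta^2$. The inequality $\max G^2\le2\|G\|^2/\ell+2\ell\int(G')^2$ gives, without further conditions,
\begin{equation}\label{small}
\int G^2d\mathfrak m\le4\delta\|G\|^2+4\delta\theta^{-4}\tau^2\int(G')^2 .
\end{equation}
If $k\ge1/\theta$, let $j:=\lceil\theta k\rceil\le2\theta k$. Choose at most $2j$ points of $I$, including the endpoints, whose complementary open intervals have length at most $\ell/j$ and $\mathfrak m$-mass at most $\delta V/j$. Require that $G$ vanish at these points. Then $\int G^2d\mathfrak m\le\delta V\ell j^{-2}\int(G')^2$, which again implies \eqref{small}.

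Adding the three estimates proves \eqref{claim}. The number of conditions is at most $(1+\rho)A\delta k/\theta+4\theta k\le5\theta k$.

We now put $d:=\lfloor5\theta k\rfloor<k$ and $\beta:=(1+2\rho^{-1/2})\tau$, and use the claim twice.

Given $F$, let $G$ be the matched function which is linear between the points $x_i$. By \eqref{flux2} we have $\E_I(G)\le(1+\ep)\E(F)$. Impose the conditions of the claim, and require that $G$ be orthogonal to the first $k-d$ eigenfunctions of $I$. These are at most $k$ conditions on $F$, so
\[
\lambda_k(X)^{-1/2}\le(1+\ep)^{1/2}\big((1+\theta)\Lambda_{k-d}^{-1/2}+\beta\big).
\]

Given $G$, let $F$ be the matched function which is constant on the caps and is an affine function of the potential on each segment. Then
\[
\E(F)=\sum_{i=1}^m\frac{(G(x_i)-G(x_{i-1}))^2}{R_i}\le\E_I(G).
\]
Impose the conditions of the claim, and require that $F$ be orthogonal to the first $k$ eigenfunctions of $X$. These are at most $k+d$ conditions on $G$, so
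\[
(1-\theta)\Lambda_{k+d}^{-1/2}\le\lambda_k(X)^{-1/2}+\beta .
\]
We have $d\le5\theta k$, $|\ell/V-1|\le\theta$ and $\beta=(1+2\rho^{-1/2})\theta V/k$. For small $\theta$ the two estimates prove the proposition. \qed

\section{Random Heegaard splittings}\label{random}

In this section we prove Theorems \ref{main} and \ref{density}. Let $\mu$ be admissible with finite first moment. Choose a pseudo-Anosov element $\phi$ in the group generated by its support, and put $\Phi=\{\phi\}$. Fix a small $\ep>0$. For each $u$ satisfying the hypothesis of Proposition \ref{model}(1), choose once and for all a piece $W(u)$. Choose caps in the same way.

\subsection{Cutting times}
Let $\vartheta$ be the shift on the space of two-sided step sequences. It is ergodic and aperiodic. By Lemma \ref{walk}, for all large $n_0$ the event
\[
\omega_i(\{\alpha\}\cup\D^+)\subset U^+_\phi\ \text{ and }\ \omega_{-i}(\{\alpha\}\cup\D^-)\subset U^-_\phi\qquad\text{for all }i\ge n_0
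\]
has positive probability. By aperiodicity, it contains an event $\Omega_0$ of positive probability whose first $n_0$ iterates are pairwise disjoint. In particular $\PP(\Omega_0)\le1/n_0$.

Let $t_0<t_1<\cdots$ be the times $t\ge n_0$ at which the sequence shifted by $\vartheta^t$ lies in $\Omega_0$. For large $n$, let $m=m(n)$ be maximal with $t_m\le n-n_0$. Write
\[
\omega_n=a\,u_1\cdots u_m\,b,\qquad a:=\omega_{t_0},\quad u_i:=\omega_{t_{i-1}}^{-1}\omega_{t_i},\quad b:=\omega_{t_m}^{-1}\omega_n .
\]
The walk of the sequence shifted by $\vartheta^t$ is $i\mapsto\omega_t^{-1}\omega_{t+i}$. So the definition of $\Omega_0$ says that $a$, all $u_i$, and $b$ satisfy the hypotheses of Proposition \ref{model}. We obtain a chain $X_n$ with pieces $W(u_1),\dots,W(u_m)$. The manifold $M_n$ is hyperbolic and $(1+\ep)$-bilipschitz to $X_n$.

The first return map to $\Omega_0$ is ergodic for the conditional measure, and the $u_i$ are the values of one function along an orbit of this map. Let $\mathbb E_0$ denote the conditional expectation given $\Omega_0$. By Kac's formula and the triangle inequality,
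\[
\mathbb E_0|u_1|\le\PP(\Omega_0)^{-1}\sum_f\mu(f)|f|<\infty .
\]
By \eqref{piecevolume} and Lemma \ref{poincare}, the volume $V_i$ and the resistance $R_i$ of $W(u_i)$ have finite positive means $\bar V$ and $\bar R$.

Almost surely $m/n\to\PP(\Omega_0)$ and $t_m/n\to1$. The strong law of large numbers gives $|b|\le\sum_{t_m<j\le n}|s_j|=o(n)$. Hence the caps have volume $o(n)$ by \eqref{piecevolume}, and
\[
\vol(X_n)/n\longrightarrow v_\ep:=\PP(\Omega_0)\bar V .
\]

\subsection{The proof of Theorem \ref{main}}
Put $\rho_\ep:=\bar V/\bar R$, and let $\delta$ be given by Proposition \ref{weyl}. For $q\ge1$ and $K>0$, let $V_i^q:=V_i+\cdots+V_{i+q-1}$, define $R_i^q$ likewise, and put
\[
Y_i:=|V^q_i-\rho_\ep R^q_i|+V^q_i\,\mathbf 1_{\{V^q_i>K\}} .
\]
By the $L^1$ ergodic theorem we can choose $q$, and then $K$, such that $\mathbb E_0Y_1\le\delta q\bar V/2$. By Birkhoff's theorem, $\sum_{i\le m}Y_i\le(1/2+o(1))\delta q\bar Vm$ almost surely. So for some residue class modulo $q$, which may depend on $n$, the sum over that class is at most $(1/2+o(1))\delta\bar Vm$.

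Group the pieces into segments of $q$ pieces, starting at the indices in this class. At most $2q$ pieces remain at the two ends. These and the caps have volume $o(m)$, and hence resistance $o(m)$. Therefore $X_n$ is $(\rho_\ep,\delta,K)$-balanced for all large $n$.

A $(1+\ep)$-bilipschitz map changes the volume and each eigenvalue by a factor $1+O(\ep)$. By Proposition \ref{weyl} there is a deterministic $\eta>0$ such that, almost surely for large $n$ and for all $1\le k\le\eta\,\vol(M_n)$,
\[
\frac{\vol(M_n)}n=(1+O(\ep))\,v_\ep,\qquad\frac{\lambda_k(M_n)\vol(M_n)^2}{k^2}=(1+O(\ep))\,\pi^2\rho_\ep .
\]
The left sides do not depend on $\ep$. Comparing two values of $\ep$, with $k=1$, shows that $\log v_\ep$ and $\log\rho_\ep$ satisfy the Cauchy criterion as $\ep\to0$. The theorem follows with
\begin{equation}\label{kappa}
v(\mu):=\lim_{\ep\to0}v_\ep,\qquad\kappa(\mu):=\pi^2\lim_{\ep\to0}\rho_\ep .
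\end{equation}
\qed

\subsection{The proof of Theorem \ref{density}}
Fix $0<\sigma<\sigma_1<\sigma_2<\sigma'<1$. Let $N_{\rm Dir}$ and $N_{\rm Neu}$ be the counting functions for Dirichlet and Neumann conditions. We first show that every piece or cap $W$ satisfies
\begin{equation}\label{bracket}
N_{\rm Neu}(W,\sigma_1)\le N_{\rm Dir}(W,\sigma_2)+C,\qquad C=C(\phi,\sigma_1,\sigma_2).
\end{equation}
Let $B$ be the union of the parts $|t|\le1$ of the collars. Let $\chi$ be a fixed cutoff function which vanishes on $\partial W$ and equals $1$ outside $B$. The Neumann spectrum of $B$ is discrete. So for every $\beta>0$ we have $\|F\|_{L^2(B)}\le\beta\,\E(F)^{1/2}$ on a subspace of codimension at most $C(\phi,\beta)$. If moreover $\E(F)\le\sigma_1\|F\|^2$, then
\[
\|\chi F\|\ge(1-\beta)\|F\|,\qquad\E(\chi F)^{1/2}\le(1+\beta\max|\nabla\chi|)\,\E(F)^{1/2}.
\]
For small $\beta$ this proves \eqref{bracket}.

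Choose $\ep$ small in terms of $\sigma_1/\sigma$ and $\sigma'/\sigma_2$. Let $\Xi_n$ be the sum of $N_{\rm Dir}(W,\sigma_2)$ over the pieces and caps of $X_n$. Dirichlet--Neumann bracketing gives
\begin{align*}
N(M_n,\sigma)&\le N(X_n,\sigma_1)\le\Xi_n+C(m+2),\\
\Xi_n&\le N(X_n,\sigma_2)\le N(M_n,\sigma').
\end{align*}
By Lemma \ref{closed} and \eqref{piecevolume}, the number $N_{\rm Dir}(W,\sigma_2)\le N(\overline W,\sigma_2)$ is at most a constant times $\vol(W)$. Birkhoff's theorem shows that $\Xi_n/n$ converges almost surely to a finite constant. Also $\lim m/n\le1/n_0$, and $n_0$ can be taken arbitrarily large. Hence
\[
\mathcal N(\sigma):=\operatorname{ess\,sup}\,\limsup_n\frac{N(M_n,\sigma)}{\vol(M_n)}\le\operatorname{ess\,inf}\,\liminf_n\frac{N(M_n,\sigma')}{\vol(M_n)}<\infty .
\]
Use this for all rational $\sigma<\sigma'$. By monotonicity we obtain almost sure convergence at all continuity points of $\mathcal N$. The behavior of $\mathcal N$ near zero, and with it the positivity of $\mathcal N$, follows from Theorem \ref{main}. \qed

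\section{The constant and the moment condition}\label{sharp}

In this section we prove Theorems \ref{constant} and \ref{moment} by comparing $\kappa(\mu)$ with an invariant of mapping tori.

\subsection{Mapping tori}
For a pseudo-Anosov mapping class $\phi$, let $\varpi_\phi$ be the harmonic 1-form on $T_\phi$ dual to the fiber. Put
\[
\kappa(\phi):=\pi^2\,\vol(T_\phi)\,\|\varpi_\phi\|_{L^2}^2 .
\]
We have $\kappa(\phi^q)=\kappa(\phi)$ for all $q\ne0$. Let $\kappa_g^*$ be the infimum of $\kappa(\phi)$ in genus $g$.

\begin{lem}\label{cycle}
If a segment $W$ closes up to a cycle with monodromy $u$, then $u$ is pseudo-Anosov and
\[
\kappa(u)=(1+O(\ep))\,\pi^2\vol(W)/R(W).
\]
For the standard pieces $W=B_\phi[0,q]$ we have $\pi^2\vol(W)/R(W)\to\kappa(\phi)$ as $q\to\infty$.
\end{lem}

\begin{proof}
Consider the least squared $L^2$-norm of a closed form dual to the fiber of the cycle. It is the least energy of a function on $W$ whose values at identified boundary points differ by one. The potential shows that it is at most $1/R(W)$. By \eqref{flux2} it is at least $1/((1+\ep)R(W))$. Proposition \ref{model}(3) gives the first claim.

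A standard piece closes up to $T_{\phi^q}$, where this least energy is $\|\varpi_\phi\|^2/q$. Using \eqref{flux1} in place of \eqref{flux2} we get $R(W)\le q/\|\varpi_\phi\|^2\le(R(W)^{1/2}+C_0)^2$. Since $\vol(W)=q\,\vol(T_\phi)$, the second claim follows.
\end{proof}

\begin{lem}\label{values}
We have $4\pi^4(g-1)^2\le\kappa_g^*\le\kappa_2^*(g-1)^2$, and the numbers $\kappa(\phi)$ are dense in $[\kappa_g^*,\infty)$.
\end{lem}

\begin{proof}
Brock and Dunfield (Theorem 1.2 of \cite{BD17}) show that the harmonic norm and the Thurston norm on the first cohomology of a closed oriented hyperbolic 3-manifold $M$ satisfy $\pi\|\cdot\|_{\rm Th}\le\vol(M)^{1/2}\|\cdot\|_{L^2}$. The fiber has Thurston norm $2g-2$, which gives the lower bound.

Some power of any pseudo-Anosov map in genus two lifts to a given cover of degree $g-1$. Passing to the lift multiplies both the volume and the squared norm by $g-1$. This gives the upper bound.

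{\bf The values are unbounded}. Fix a pseudo-Anosov $\psi$ and a pants decomposition $P_0$ with a curve that bounds a one-holed torus. Fix a path in $\mathcal P$ from $P_0$ to $\psi P_0$ along which every curve of $P_0$ is removed at some time. Precede it by $2j$ moves that go back and forth inside the one-holed torus. The blocks of the resulting path form a hyperbolic link complement $\mathbb M_j\subset T_\psi$ (Section 2 of \cite{A03}), and $\vol(\mathbb M_j)\to\infty$.

Let $Y$ be a pair of pants of $P_0$ outside the torus. Take the union of the blocks of the original path, and glue its bottom face $Y$ to its top face $\psi Y$. The interior of this manifold embeds isometrically in every $\mathbb M_j$. It contains a compact solid torus $Z$ whose core has intersection number one with the fiber.

Perform $1/q$ surgery on all link components, with the framing given by the fibers. The result is a mapping torus with fiber $\Sigma$, and it converges geometrically to $\mathbb M_j$ as $q\to\infty$ \cite{Th79}. So there are hyperbolic mapping tori of arbitrarily large volume that contain a $2$-bilipschitz copy of $Z$. Their harmonic form has integral one along each parallel of the core of $Z$. By the Cauchy--Schwarz inequality, its $L^2$-norm is bounded below.

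{\bf The closure is an interval}. Let $\Phi=\{\phi,\psi\}$ be any pair of pseudo-Anosov mapping classes. If $c\psi^+\ne\phi^-$ and $p$ is large, then $u=\phi^pc\psi^p$ satisfies the hypothesis of Proposition \ref{model}(1). So there is a piece of type $(\phi,u,\psi)$, and likewise one of some type $(\psi,u',\phi)$. Form a cycle from these two fixed pieces and the standard pieces $B_\phi[0,q]$ and $B_\psi[0,q']$. Let $q,q'\to\infty$ with a prescribed limiting ratio. By Lemma \ref{cycle}, we obtain any prescribed value between $\kappa(\phi)$ and $\kappa(\psi)$, up to a factor $1+O(\ep)$.
\end{proof}

\subsection{Random walks with long steps}
The next proposition uses a simple form of the Schottky set method for random walks (compare \cite{G22}).

\begin{pro}\label{approx}
For every pseudo-Anosov $\phi$ and every small $\ep>0$ there is a symmetric measure $\mu$ with finite generating support such that $\kappa(\mu)=(1+O(\ep))\kappa(\phi)$.
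\end{pro}

\begin{proof}
Let $\Phi=\{\phi,\phi^{-1}\}$ and $\rho=\kappa(\phi)/\pi^2$, and let $\delta$ be given by Proposition \ref{weyl}. We choose, in this order, a small $\beta>0$, a finite set $Z\subset\Mod$, an integer $p$ and a large integer $N$. In this proof, $O(1)$ denotes quantities bounded independently of $N$.

The set $Z$ contains the identity and a generating set, and each coset $wE(\phi)$ contains at most $\beta|Z|$ of its elements. The points $c\phi^\pm$ with $c\in Z^{-1}Z-E(\phi)$ form a finite set disjoint from $\{\phi^\pm\}$. Choose a neighborhood $\mathcal O$ of this set which misses a neighborhood of $\{\phi^\pm\}$. Choose $p$ such that for all these $c$ and all $\psi\in\Phi$
\begin{equation}\label{choice}
\psi^{\pm p}\mathcal O\subset U^\pm_\psi\quad\text{and}\quad c\psi^p\alpha\in\mathcal O .
\end{equation}
The steps of the walk are $s_j=w_j\phi_j^Nz_j^{-1}$, where $w_j,z_j\in Z$ and $\phi_j\in\Phi$ are independent and uniformly distributed. Their law $\mu$ is symmetric and has finite generating support.

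{\bf Backtracking is unlikely}. Put $D:=d_\C(\alpha,\phi^N\alpha)$, so that $d_\C(\alpha,s_j\alpha)=D+O(1)$. If two possible steps $s,s'$ have first factors in different cosets of $E(\phi)$, then $(s\alpha|s'\alpha)=O(1)$. By hyperbolicity there is $K_0=O(1)$ such that $\PP[(y|s_j\alpha)>K_0]\le\beta$ for every $y\in\C$.

Call $j$ {\em bad} if $(\omega_{j-1}^{-1}\alpha|s_j\alpha)>K_0$. Given the earlier steps, this has probability at most $\beta$. Outside an event of probability $\beta':=\sum_{j\ge1}2^j\beta^{j/10}$, fewer than $j/10$ of the first $j$ indices are bad, for every $j$.

A step which is not bad increases the distance from $\alpha$ by $D-O(1)$. A bad step decreases it by at most $D+O(1)$. For large $N$ we get $d_\C(\alpha,\omega_j\alpha)\ge0.7jD$, and hence $(\omega_j\alpha|\omega_{j+1}\alpha)\ge jD/2$, for all $j\ge1$. Downward induction on $j$ gives $(\omega_j\alpha|\omega_i\alpha)\ge jD/2-\delta_\C$ for $i>j$, where $\delta_\C$ is the hyperbolicity constant.

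Combine this with Lemma \ref{walk}. For some $i_0=i_0(N)$, with probability at least $1-2\beta'$,
\begin{equation}\label{forward}
(s_1\alpha|y)\ge D/4\quad\text{for all }y\in\{\omega_i\alpha:i\ge1\}\cup\bigcup_{i\ge i_0}\omega_i(\D^-\cup\D^+).
\end{equation}

{\bf Construction of a chain}. Call $j$ {\em persistent} if the following two conditions hold. The walks with steps $s_{j+1},s_{j+2},\dots$ and with steps $s_{j-1}^{-1},s_{j-2}^{-1},\dots$ both satisfy \eqref{forward}. The elements $z_j^{-1}w_{j+1}$ and $w_j^{-1}z_{j-1}$ are not in $E(\phi)$. By the ergodic theorem, persistent indices have density at least $1-\beta''$, where $\beta'':=4\beta'+2\beta$ tends to zero with $\beta$.

For each persistent $j$ with $i_0<j\le n-i_0$, assign a standard piece to the middle factor of
\[
s_j=(w_j\phi_j^p)\,\phi_j^{N-2p}\,(\phi_j^pz_j^{-1}).
\]
Between consecutive such indices $j<j'$ there remains the word
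\[
u=\phi_j^p\,z_j^{-1}\,s_{j+1}\cdots s_{j'-1}\,w_{j'}\phi_{j'}^p .
\]
If $j'=j+1$, then $u\alpha\in U^+_{\phi_j}$ by \eqref{choice}. Otherwise the point $y=s_{j+1}\cdots s_{j'-1}w_{j'}\phi_{j'}^p\alpha$ satisfies $(s_{j+1}\alpha|y)\ge D/4-O(1)$. For large $N$, the point $z_j^{-1}y$ is then so close to $z_j^{-1}w_{j+1}\phi_{j+1}^+$ that it lies in $\mathcal O$. Again $u\alpha\in U^+_{\phi_j}$.

The backward walk gives $u^{-1}\alpha\in U^-_{\phi_{j'}}$ in the same way. The same argument, applied to the disk sets in \eqref{forward}, verifies the hypotheses of Proposition \ref{model}(2) at the two ends of the word. So we obtain a chain for $M_n$.

Almost surely for large $n$, this chain has at least $(1-2\beta'')n$ of the standard pieces above, each of volume $(N-2p)\vol(T_\phi)$. By \eqref{piecevolume}, the other pieces and the caps have total volume at most $An(2\beta''N|\phi|+O(1))$. Their resistance is at most $A$ times their volume. Choose $\beta$ small and then $N$ large. By Lemma \ref{cycle}, the chain is $(\rho,\delta,N\vol(T_\phi))$-balanced. Proposition \ref{weyl} and Theorem \ref{main} finish the proof.
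\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
Every piece $W(u)$ in Section \ref{random} closes up to a cycle. By Lemma \ref{cycle} we have $\pi^2V_i\ge(1-O(\ep))\kappa_g^*R_i$. Taking means and using \eqref{kappa} gives $\kappa(\mu)\ge\kappa_g^*$. Proposition \ref{approx} then shows that $\kappa_g=\kappa_g^*$, and the remaining claims follow from Lemma \ref{values} and Proposition \ref{approx}.
\end{proof}

\subsection{The proof of Theorem \ref{moment}}
Fix $\ep$ so small that the factors $1+O(\ep)$ below exceed $1/2$. By Lemma \ref{values}, there are pseudo-Anosov mapping classes $\phi_j$ with $\kappa(\phi_j)\ge2j$. Start with a symmetric probability measure $m_0$ with finite generating support, and put $n_0=1$. We choose inductively $n_j\ge4n_{j-1}$ and $f_j\in\Mod$, and let $m_j$ be obtained from $m_{j-1}$ by adding atoms of mass $1/n_j$ at $f_j$ and $f_j^{-1}$. The limit of the $m_j$ has mass between $1$ and $2$, and $\mu$ will be its normalization.

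Suppose that $m_{j-1}$ is given, and let $\Phi=\{\phi_j\}$. Let $a$ and $b$ be independent products of steps drawn from the normalization of $m_{j-1}$, each with a fixed number of factors between $n/4$ and $n$. By Lemma \ref{walk} there are neighborhoods $O^\pm$ of $\phi_j^\pm$ such that, for all large $n$, with probability at least $1/2$
\[
a^{-1}\D^-\cap O^+=\emptyset\quad\text{and}\quad b\D^+\cap O^-=\emptyset .
\]
Choose $p$, independent of $n$, such that $\phi_j^{\pm p}$ maps the complement of $O^\mp$ into $U^\pm_{\phi_j}$. On the above event there are caps of types $(a\phi_j^p,\phi_j)$ and $(\phi_j,\phi_j^pb)$. By \eqref{piecevolume}, their volume is at most a constant times $n$.

For $f=a\phi_j^{Nn}b$, these caps and standard pieces of lengths between $q$ and $2q$ form a chain for $M_f$. Let $\rho=\kappa(\phi_j)/\pi^2$, and take $\delta$ from Proposition \ref{weyl}. By Lemma \ref{cycle} we can choose $q$ and then $N$, both independent of $n$, so that the chain is $(\rho,\delta,2q\,\vol(T_{\phi_j}))$-balanced. For large $n$, Proposition \ref{weyl} gives
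\[
\lambda_1(M_f)\,\vol(M_f)^2\ge\kappa(\phi_j)/2\ge j .
\]
Let $n_j$ be such a large $n$ which also satisfies $\Psi(Nn_j|\phi_j|)\le2^{-j}n_j$, and put $f_j:=\phi_j^{Nn_j}$. Then $\sum_f\mu(f)\Psi(|f|)<\infty$.

View $\mu$ as a mixture of $m_0$ and the added atoms. A step is drawn from $m_{j-1}$ with probability at least $1-3/n_j$, and from the atom added at $f_j$ with probability at least $1/(2n_j)$. Consider the event that, among the first $n_j$ steps, one step in the middle third is drawn from this atom and all others are drawn from $m_{j-1}$. Its probability is at least
\[
\lfloor n_j/3\rfloor\,(2n_j)^{-1}(1-3/n_j)^{n_j},
\]
which is bounded below by a positive constant. Conditioned on this event and on the position of the exceptional step, $\omega_{n_j}=af_jb$ with $a,b$ as above. The theorem follows. \qed

\begin{thebibliography}{BBCM13}

\bibitem[A03]{A03} I. Agol, {\em Small 3-manifolds of large genus}, Geom. Dedicata 102 (2003).

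\bibitem[BGH20]{BGH20} H. Baik, I. Gekhtman and U. Hamenst\"adt, {\em The smallest positive eigenvalue of fibered hyperbolic 3-manifolds}, Proc. Lond. Math. Soc. 120 (2020).

\bibitem[BS80]{BS80} M. Birman and M. Solomyak, {\em Quantitative analysis in Sobolev imbedding theorems and applications to spectral theory}, Amer. Math. Soc. Transl. Ser. 2, 114 (1980).

\bibitem[BoD03]{BoD03} D. Boivin and J. Depauw, {\em Spectral homogenization of reversible random walks on $\mathbb Z^d$ in a random environment}, Stochastic Process. Appl. 104 (2003).

\bibitem[Br03]{Br03} J. Brock, {\em The Weil--Petersson metric and volumes of 3-dimensional hyperbolic convex cores}, J. Amer. Math. Soc. 16 (2003).

\bibitem[BB11]{BB11} J. Brock and K. Bromberg, {\em Geometric inflexibility and 3-manifolds that fiber over the circle}, J. Topol. 4 (2011).

\bibitem[BBCM13]{BBCM13} J. Brock, K. Bromberg, R. Canary and Y. Minsky, {\em Convergence properties of end invariants}, Geom. Topol. 17 (2013).

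\bibitem[BCM12]{BCM12} J. Brock, R. Canary and Y. Minsky, {\em The classification of Kleinian surface groups, II: The Ending Lamination Conjecture}, Ann. of Math. 176 (2012).

\bibitem[BD17]{BD17} J. Brock and N. Dunfield, {\em Norms on the cohomology of hyperbolic 3-manifolds}, Invent. Math. 210 (2017).

\bibitem[BMNS16]{BMNS16} J. Brock, Y. Minsky, H. Namazi and J. Souto, {\em Bounded combinatorics and uniform models for hyperbolic 3-manifolds}, J. Topol. 9 (2016).

\bibitem[C96]{C96} R. Canary, {\em A covering theorem for hyperbolic 3-manifolds and its applications}, Topology 35 (1996).

\bibitem[CEM06]{CEG06} R. Canary, D. Epstein and A. Marden (eds.), {\em Fundamentals of hyperbolic geometry: selected expositions}, London Math. Soc. Lecture Note Ser. 328 (2006).

\bibitem[DT06]{DT06} N. Dunfield and W. Thurston, {\em Finite covers of random 3-manifolds}, Invent. Math. 166 (2006).

\bibitem[FSV19]{FSV} P. Feller, A. Sisto and G. Viaggi, {\em Uniform models and short curves for random 3-manifolds}, arXiv:1910.09486.

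\bibitem[G22]{G22} S. Gou\"ezel, {\em Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis. J. Math. 4 (2022).

\bibitem[H19]{H19} U. Hamenst\"adt, {\em Small eigenvalues and thick-thin decomposition in negative curvature}, Ann. Inst. Fourier 69 (2019).

\bibitem[HJ22]{HJ22} U. Hamenst\"adt and F. J\"ackel, {\em Stability of Einstein metrics and effective hyperbolization in large Hempel distance}, arXiv:2206.10438.

\bibitem[HV22]{HV22} U. Hamenst\"adt and G. Viaggi, {\em Small eigenvalues of random 3-manifolds}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem[K99]{K99} E. Klarreich, {\em The boundary at infinity of the curve complex and the relative Teichm\"uller space}, preprint (1999).

\bibitem[Ma10]{Ma10} J. Maher, {\em Random Heegaard splittings}, J. Topol. 3 (2010).

\bibitem[MS21]{MS21} J. Maher and S. Schleimer, {\em The compression body graph has infinite diameter}, Algebr. Geom. Topol. 21 (2021).

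\bibitem[MT18]{MT18} J. Maher and G. Tiozzo, {\em Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. 742 (2018).

\bibitem[MM99]{MM99} H. Masur and Y. Minsky, {\em Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999).

\bibitem[MM04]{MM04} H. Masur and Y. Minsky, {\em Quasiconvexity in the curve complex}, Contemp. Math. 355 (2004).

\bibitem[M10]{M10} Y. Minsky, {\em The classification of Kleinian surface groups, I: Models and bounds}, Ann. of Math. 171 (2010).

\bibitem[NS09]{NS09} H. Namazi and J. Souto, {\em Heegaard splittings and pseudo-Anosov maps}, Geom. Funct. Anal. 19 (2009).

\bibitem[S82]{S82} R. Schoen, {\em A lower bound for the first eigenvalue of a negatively curved manifold}, J. Differential Geom. 17 (1982).

\bibitem[Th79]{Th79} W. Thurston, {\em The geometry and topology of three-manifolds}, Princeton lecture notes (1979).

\bibitem[Th86]{Th86} W. Thurston, {\em Hyperbolic structures on 3-manifolds, II: Surface groups and 3-manifolds which fiber over the circle}, arXiv:math/9801045.

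\bibitem[V21]{V21} G. Viaggi, {\em Volumes of random 3-manifolds}, J. Topol. 14 (2021).

\bibitem[W13]{W13} N. White, {\em Spectral bounds on closed hyperbolic 3-manifolds}, J. Lond. Math. Soc. 87 (2013).

\end{thebibliography}

\end{document}
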